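\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath}
\parskip\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newenvironment{proof}{\par\noindent\textbf{Proof}\hspace{1em}}{\qed\bigskip}
\def\qed{{\hfill\hphantom{.}\nobreak\hfill$\Box$}}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PG}{\mathsf{PG}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tg}{\widetilde{\mathfrak{g}}}
\newcommand{\wt}{\widetilde}
\newcommand{\hX}{\widehat{X}_G}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}

\begin{document}

\title{The fourth row of the Freudenthal-Tits magic square over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
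\maketitle

\begin{abstract}
The varieties in the second and third rows of the Freudenthal-Tits magic square have been characterized, over every field, by three axioms of Mazzocca-Melone type. We prove such a theorem for the last row. We consider point sets covered by quadrics of dimension $d+4$, with tangent spaces of dimension at most $6d+8$, subject to two intersection axioms and to conditions of connectedness and nondegeneracy. Each such set carries the long root geometry of a group of type $\sD_4$, $\sF_4$, $\sE_6$, $\sE_7$ or $\sE_8$, which may be split, non-split or mixed, and it is a projection of one universal variety. Outside the mixed case, that variety spans an extension of the Lie algebra by the K\"ahler differentials of the field. In particular, we obtain an elementary description of the $\sE_8$ variety in $\PG(247,\K)$.
\end{abstract}

\section{Introduction, Notation and Main Results}

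\subsection{Mazzocca-Melone axioms and abstract adjoint varieties}

Mazzocca and Melone \cite{MM} recognized finite Veronese varieties from the way their conics join points, meet and touch. Schillewaert and Van Maldeghem \cite{SVM14} replaced the conics by quadrics in $3$-space and obtained the cell $\mathsf{A}_2\times\mathsf{A}_2$ of the magic square. They proposed to treat the whole square in this way, up to the buildings of type $\sE_8$ in its last row. The second row, which consists of the analogues of Zak's Severi varieties \cite{Zak}, was settled in \cite{SVM17,DSV23}. The third row was settled by De Schepper, Schillewaert, Van Maldeghem and Victoor \cite{DSVV}. To our knowledge the fourth row has remained open, and it is the subject of this paper.

Let $\K$ be a field, let $V$ be a vector space over $\K$ of any dimension, and let $d\geq0$ and $r\geq3$ be integers. We identify projective subspaces with vector subspaces, and the symbol $\dim$ always denotes vector space dimension. Let $X$ be a spanning point set of $\PG(V)$. Let $\Xi$ be a nonempty family of subspaces of projective dimension $d+5$, the \emph{host spaces}, such that $X(\xi)=X\cap\xi$ is a nondegenerate quadric of Witt index $r$ for each $\xi\in\Xi$. Nondegenerate means without singular points, so a nucleus is allowed in characteristic $2$. The quadrics need not be isomorphic.

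A subspace is \emph{singular} if it is contained in $X$. Two distinct points are \emph{collinear} if they span a singular line. The \emph{tangent space} $T_x$ at $x\in X$ is the span of the singular lines through $x$. It contains the tangent hyperplane $T_x(\xi)$ of every quadric $X(\xi)$ through $x$. We make three standing assumptions.
\begin{itemize}
\item $X$ is \emph{connected}: its collinearity graph is connected.
\item $X$ is \emph{locally connected}: any two singular lines through a point $p$ are joined by a chain of singular planes through $p$, consecutive ones sharing a line through $p$.
\item $X$ is \emph{nondegenerate}: for each singular line $L$ and each $p\in L$, some singular line through $p$ lies in no host space together with $L$.
\end{itemize}
We call $(X,\Xi)$ an \emph{abstract adjoint variety of type $d$} if moreover the following hold.
\begin{itemize}
\item[(A1)] Any two points $x,y\in X$ lie in a common host space, or else $T_x$ and $T_y$ have at most one point in common.
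\item[(A2)] If $\xi_1,\xi_2\in\Xi$ are distinct, then $\xi_1\cap\xi_2\subseteq X$.
\item[(A3)] Every $T_x$ has projective dimension at most $6d+8$.
\end{itemize}

\subsection{The varieties of the fourth row}\label{models}

We consider the following groups $G$ over $\K$. Each has a (relative) root system $\Phi$ and a \emph{type} $d$.
\begin{enumerate}
\item The split simply connected groups $\sD_4,\sE_6,\sE_7,\sE_8$, with $d=0,2,4,8$.
\item The simply connected groups of absolute type $\sF_4,\sE_6,\sE_7,\sE_8$ with $\Phi=\sF_4$ that belong to a composition division algebra $\A$ of dimension $d=1,2,4,8$, respectively \cite[Chapter 10]{Tits}. Here $\A$ is $\K$, a separable quadratic extension, a quaternion algebra or an octonion algebra.
\item In characteristic $2$, the \emph{mixed} groups $\sF_4(\K,\A)\leq\sF_4(\A)$, where $\A$ is a field with $\A^2\subseteq\K\subsetneq\A$ and $d=[\A:\K]$ is finite.
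\end{enumerate}
Let $G^+$ be the group generated by the root groups $U_\gamma$, $\gamma\in\Phi$. In the first two cases $\g$ is the Lie algebra of $G$. In the third, $\g$ is the $\K$-span of the $G^+$-orbit of a long Chevalley basis vector in the Lie algebra of $\sF_4(\A)$. The root space $\g_\gamma$ has dimension $1$ if $\gamma$ is long and dimension $d$ if $\gamma$ is short. We scale $\Phi$ so that $(\alpha,\alpha)=2$ for long roots, and we write $\theta$ for the highest root.

The \emph{adjoint variety} $X_G\subseteq\PG(\g)$ is the $G^+$-orbit of the point $\g_\theta$. Its host spaces are the images under $G^+$ of the spaces
$$\xi_\mu=\bigoplus_{(\gamma,\mu)=2}\g_\gamma,\qquad\mu\mbox{ a sum of two orthogonal long roots}.$$
These varieties form the fourth row of the square in its split and non-split versions, extended as usual by $\sD_4$; see \cite{LM} for the complex case.

Let $\hX$ be the set of nonzero vectors on points of $X_G$. Let $\tg$ be the vector space generated by symbols $\wt x$, $x\in\hX$, subject to the following relations: for each point $p\in X_G$, every linear relation in $\g$ among vectors on points equal or collinear to $p$ holds for the symbols too. The points $\<\wt x\>$ form the \emph{universal variety} $\wt X_G$, whose host spaces are spanned by the lifts of the quadrics of $X_G$. There is a natural map $\pi:\tg\to\g$, $\wt x\mapsto x$.

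\subsection{Main Result}

A \emph{faithful projection} is the image under a surjective linear map that induces bijections between the points, between the singular lines and between the host spaces. By $\Omega_\K$ we denote the space of K\"ahler differentials of $\K$ over $\mathbb{Z}$. Its dual is the space of derivations of $\K$.

\textbf{Main Result.} \emph{Let $\K$ be any field.
\begin{itemize}
\item[\emph{(a)}] Every abstract adjoint variety of type $d$ over $\K$ is a faithful projection of $\wt X_G$, for some group $G$ of type $d$ listed in Subsection~\ref{models}.
\item[\emph{(b)}] Conversely, for each of these groups, $X_G$ and $\wt X_G$ are abstract adjoint varieties of type $d$.
\item[\emph{(c)}] If $G$ is not mixed, there is an exact sequence $0\to\Omega_\K\to\tg\stackrel{\pi}{\to}\g\to0$.
\end{itemize}}

The fields in the next statement have $\Omega_\K=0$ and admit no mixed groups, so it follows at once.

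\begin{cor}\label{corperfect}
Let $\K$ be a perfect field of positive characteristic (for instance a finite field), or let $\K$ be algebraic over $\mathbb{Q}$. Let $X$ be an abstract adjoint variety of type $d$ over $\K$. Then $d\in\{0,1,2,4,8\}$ and $X$ is a faithful projection of an adjoint variety. It spans a space of projective dimension at most $27,51,77,132,247$, respectively, with equality exactly when $X$ is itself an adjoint variety.
\end{cor}

Over an arbitrary field, one more condition makes $X$ projectively unique. Let $B$ be the invariant bilinear form on $\g$, normalized to be $1$ on a pair of opposite long Chevalley basis vectors.

\begin{cor}\label{corunique}
In the situation of \emph{(a)}, let $G$ be non-mixed. Suppose that for each $x\in X$ the points at distance at most $2$ from $x$ span a proper subspace, and that these subspaces have no common point. Then $X$ is the projection of $X_G$ from the radical of $B$. If $G$ has absolute type $\sE_8$, then $X$ is the adjoint variety in $\PG(247,\K)$.
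\end{cor}

As in \cite{SVM17,DSVV}, we pass to point residues. The obstacle is that (A3) bounds only the ambient space of a residue, whereas the theorem on the third row needs a bound on its tangent spaces. Section~\ref{res} bridges this gap. Section~\ref{geom} then identifies the abstract geometry, using a theorem of Kasikova and Shult \cite{KS02}. Section~\ref{converse} proves (b), Section~\ref{lin} proves (a), and Section~\ref{univ} proves (c).

Universal spaces such as $\tg$ go back to Ronan and Smith \cite{RS}. For split groups, their link with derivations is due to V\"olklein \cite{Vol}; see \cite{DSV24} for recent work on embedding ranks. Our proof of (c) is independent of these papers, and treats split and non-split groups together in all characteristics.

\section{Residues}\label{res}

Tangent spaces and collinearity are defined as above for any point set with host spaces. We shall use the characterization of the third row in the following form.

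\begin{theorem}[\cite{DSVV}]\label{third}
Let $Y$ be a connected spanning point set of a projective space over $\K$. Let $Y$ be covered by host spaces of projective dimension $d+3$, which meet $Y$ in nondegenerate quadrics of a fixed Witt index at least $2$. Assume that
\begin{itemize}
\item[\emph{(L1)}] any two points lie in a common host space or have disjoint tangent spaces, and the latter occurs;
\item[\emph{(L2)}] distinct host spaces meet inside $Y$;
\item[\emph{(L3)}] all tangent spaces have projective dimension at most $3d+3$.
\end{itemize}
Then $Y\subseteq\PG(6d+7,\K)$ is projectively equivalent to one of the following: the Segre variety $\mathcal{S}_{1,1,1}$ $(d=0)$, the plane Grassmannian $\mathsf{A}_{5,3}$ $(d=2)$, the half-spin variety $\sD_{6,6}$ $(d=4)$, the variety $\sE_{7,7}$ $(d=8)$, or the dual polar Veronese variety of rank $3$ over a $d$-dimensional quadratic alternative division algebra.
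\end{theorem}

We call these \emph{Lagrangian varieties}, and the first four \emph{split}. Their geometries have two well-known properties, cf.\ \cite{KS02}.
\begin{itemize}
\item[(P1)] Each point is equal or collinear to some point of each quadric.
\item[(P2)] Given a point and a singular line, either exactly one point or every point of the line lies in a host space with the given point.
\end{itemize}

Let $(X,\Xi)$ be an abstract adjoint variety of type $d$. By (A1), every singular line lies in a host space. Fix $p\in X$ and put $W=T_p/p$, so that $\dim W\leq6d+8$. The \emph{residue} $Y=Y_p\subseteq\PG(W)$ is the set of singular lines through $p$. Its singular lines are the singular planes through $p$, so $Y$ is connected. Its host spaces are the spaces $T_p(\xi)/p$ with $p\in\xi\in\Xi$. They cover $Y$, have dimension $d+4$, and meet $Y$ in nondegenerate quadrics of Witt index $r-1$. By (A2), distinct ones meet inside $Y$, hence in a singular subspace.

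We write $t_x$ for the tangent space of $Y$ at $x$ and put $\tau(x)=\dim t_x$. Two points $x,y\in Y$ are \emph{far} if $t_x\cap t_y=0$, and \emph{near} otherwise. The first lemma adapts \cite[Lemma 2.2]{SVM14}.

\begin{lemma}\label{basic}
The following hold in $Y$.
\begin{itemize}
\item[$(1)$] Two noncollinear near points $x\neq y$ lie in a unique host space $[x,y]$, and it contains all their common neighbours.
\item[$(2)$] Two points are near if and only if they lie in a common host space. Every point is far from some point.
\item[$(3)$] A point collinear with two points of a singular line $L$ is equal or collinear to every point of $L$.
\item[$(4)$] For distinct points $x,x'$ of a singular line $L$, the space $S_L=t_x+t_{x'}$ contains $t_z$ for all $z\in L$. Hence it does not depend on $x,x'$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $L,M$ be the lines through $p$ that correspond to $x,y$. A singular plane through $L$ lies in $T_a$ for all $a\in L$, and likewise for $M$. So $T_a\cap T_b$ contains a line for all $a\in L\setminus\{p\}$ and $b\in M\setminus\{p\}$, and $a,b$ lie in a host space of $X$. The plane $\<L,M\>$ is not singular, so it contains a point $m\notin X$. Two lines of this plane through $m$ avoid $p$. By (A2) they lie in the same host space, which then contains $L$ and $M$. It is unique by (A2).

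Let $z\in Y$ be a common neighbour of $x$ and $y$, and let $x'\in xz$ and $y'\in yz$ be third points of these lines. They are near, since $z\in t_{x'}\cap t_{y'}$. The line $x'y'$ meets the secant line $xy$ in a point outside $Y$. Hence $x',y'$ are not collinear and $[x',y']=[x,y]$. Thus $z\in[x,y]$.

(2) Points of a common host space are clearly near. For the converse it remains to treat collinear points $x,z$. Take a host space $\xi\ni x$ and noncollinear points $w,w'\in\xi$, both collinear with $x$. If $z$ is neither equal nor collinear to $w$, then $x\in[z,w]$, and similarly for $w'$. Otherwise $z\in[w,w']=\xi$. The second assertion is now the nondegeneracy of $X$.

(3) If the given point $c$ is not equal or collinear to $w\in L$, then $L\subseteq[c,w]$ by (1). This is impossible in a quadric.

(4) Let $c$ be collinear with $z$. If $c$ is equal or collinear to $x$, then $c\in t_x$. Otherwise $\eta=[c,x]$ contains $L$, and $c\in\eta=T_x(\eta)+T_{x'}(\eta)$.
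\end{proof}

A \emph{bridge} is a triple $(x,u,y)$ of points of $Y$ such that $x$ is far from $y$, and $u$ is collinear with $x$ and near $y$. Every point $x$ is the first term of a bridge. Indeed, choose $y$ far from $x$ at minimal distance, and let $v$ precede $y$ on a shortest path. Then $v$ is near $x$ and not collinear with $x$, and we take for $u$ a common neighbour of $x$ and $v$.

Given a bridge, put $L=xu$. Since $u\in t_x$, the point $u$ is not collinear with $y$. We put
$$\xi_u=[u,y],\qquad N_u=T_u(\xi_u)\cap T_y(\xi_u),\qquad Q_u=N_u\cap Y.$$
Then $\dim N_u=d+2$, and $Q_u$ is a nondegenerate quadric of Witt index $r-2\geq1$. The space $t_x\cap\xi_u$ meets the hyperplane $T_y(\xi_u)$ trivially, so
\begin{equation}\label{onlyu}
t_x\cap\xi_u=u.
\end{equation}
A point $v\in Q_u$ lies in $t_y$, so it is not collinear with $x$. Hence $\eta_v=[x,v]$ is defined and contains $L$.

\begin{lemma}\label{two}
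Let $(x,u,y)$ be a bridge and let $v,v'\in Q_u$ be noncollinear. Then $m=\dim(\eta_v\cap\eta_{v'})$ equals $2$ or $3$, and
$$\tau(x)\geq\dim\bigl(T_x(\eta_v)+T_x(\eta_{v'})\bigr)=2d+6-m,\qquad\dim\bigcap_{z\in L}t_z\geq2d+4-m.$$
If $m=3$, then some singular line through $x$ contains two points near $y$.
\end{lemma}

\begin{proof}
We have $[v,v']=\xi_u$, which does not contain $x$. So $\eta_v\neq\eta_{v'}$, and $M=\eta_v\cap\eta_{v'}$ is a singular subspace containing $L$. The points of $M$ collinear with $v$ form a hyperplane of $M$ not containing $x$, and the same holds for $v'$. A point in both hyperplanes lies in $t_x\cap[v,v']$, so it equals $u$ by (\ref{onlyu}). Hence $m\leq3$.

The spaces $T_x(\eta_v)$ and $T_x(\eta_{v'})$ have dimension $d+3$ and meet in $M$. The polar spaces of $L$ in $\eta_v$ and in $\eta_{v'}$ have dimension $d+2$, meet in $M$, and lie in $t_z$ for all $z\in L$. This gives the two formulas.

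If $m=3$, the two hyperplanes are distinct lines through $u$, and all their points are near $y$. A line of $M$ through $x$ other than $L$ meets them in distinct points.
\end{proof}

\begin{lemma}\label{bad}
Let $(x,u,y)$ and $(x,u',y)$ be bridges with $u\neq u'$ on the same line $L$ through $x$. Then no point of $Q_{u'}$ is collinear with $u$, and
$$\tau(u)\geq\dim(t_x\cap t_u)+2d+4\geq4d+5.$$
\end{lemma}

\begin{proof}
A point of $Q_{u'}$ collinear with $u$ would be collinear with $x$ by Lemma~\ref{basic}(3), and so would lie in $t_x\cap t_y$. This proves the first claim.

By (\ref{onlyu}) we have $\xi_u\neq\xi_{u'}$. So a point of $N_u\cap N_{u'}$ would lie in $Q_u\cap Q_{u'}$, which is empty by the first claim. Thus $N_u\oplus N_{u'}$ is a subspace of $S_L\cap t_y$ of dimension $2d+4$. It meets $t_x$ trivially, so $\dim S_L/t_x\geq2d+4$. Finally $\tau(u)=\dim(t_x\cap t_u)+\dim S_L/t_x$, and $\dim(t_x\cap t_u)\geq2d+1$ by Lemma~\ref{two}.
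\end{proof}

\begin{prop}\label{key}
We have $\dim W=6d+8$ and $\tau(x)=3d+4$ for all $x\in Y$.
\end{prop}

\begin{proof}
Every point $x$ is far from some point $y$, and then
\begin{equation}\label{sum}
\tau(x)+\tau(y)\leq\dim W\leq6d+8.
\end{equation}
Lemma~\ref{two} gives $\tau\geq2d+3$ everywhere. Hence $\tau\leq4d+5$ everywhere.

\textbf{Step 1: no point $x$ has $\tau(x)=2d+3$.} Suppose that $x$ does. Then $m=3$ in Lemma~\ref{two}, for every bridge starting at $x$ and every choice of $v,v'$. In particular the quadrics of $Y$ contain planes, so $r\geq4$. Moreover there are bridges $(x,u,y)$ and $(x,u',y)$ as in Lemma~\ref{bad}, on a line $L$. Since $\tau(u)\leq4d+5$, that lemma gives $\dim(t_x\cap t_u)\leq2d+1<\tau(x)$. So $t_u\neq S_L$, and we can choose a hyperplane $H$ of $S_L$ containing $t_u$.

The quadric $Q_{u'}\subseteq S_L$ has Witt index at least $2$. Each of its lines meets $H$, whereas each of its singular subspaces is disjoint from one of its lines. So $H\cap Q_{u'}$ contains two noncollinear points $v,v'$. Neither is collinear with $u$, by Lemma~\ref{bad}. Therefore
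$$\eta_v=T_u(\eta_v)+v\subseteq H,\qquad\eta_{v'}=T_u(\eta_{v'})+v'\subseteq H.$$
Lemma~\ref{two}, applied to $(x,u',y)$, shows that $t_x=T_x(\eta_v)+T_x(\eta_{v'})$. Hence $S_L=t_x+t_u\subseteq H$, a contradiction.

\textbf{Step 2.} We now have $\tau\geq2d+4$ everywhere, and so $\tau\leq4d+4$ everywhere. By Lemma~\ref{bad}, a singular line containing a point far from $y$ contains at most one point near $y$. Consequently $m=2$ in Lemma~\ref{two}.

Let $(x,u,y)$ be a bridge and let $x'$ be a third point of $L=xu$. Then $x'$ is far from $y$, so $N_u\subseteq S_L\cap t_y$ meets $t_{x'}$ trivially. It follows that
$$\tau(x)=\dim(t_x\cap t_{x'})+\dim S_L/t_{x'}\geq(2d+2)+(d+2)=3d+4.$$
This holds for every $x$, and (\ref{sum}) forces equality throughout.
\end{proof}

Lemma~\ref{basic}(2), Proposition~\ref{key} and Theorem~\ref{third} give the following.

\begin{cor}\label{lag}
Every residue of an abstract adjoint variety of type $d$ is a Lagrangian variety with the same parameter $d$. \qed
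\end{cor}

\section{The geometry of an abstract adjoint variety}\label{geom}

Let $\Delta$ be the geometry of the points and singular lines of $X$. Recall that a \emph{parapolar space} is a connected partial linear space with the following properties. A point collinear with two points of a line is equal or collinear to all its points. There is a family of convex subspaces, the \emph{symps}, which are nondegenerate polar spaces of rank at least $2$. Every line lies in a symp, and so does every pair of noncollinear points with at least two common neighbours.

\begin{lemma}\label{para}
The geometry $\Delta$ is a parapolar space whose symps are the quadrics $X(\xi)$.
\end{lemma}

\begin{proof}
We first show that pairwise collinear points $x,y,z$, not on a line, span a singular plane. For $z'\in yz$ we have $yz\subseteq T_x\cap T_{z'}$, so $xz'$ lies in a host space. Likewise $zx'$ lies in a host space for every $x'\in xy$. If one host space contains the whole plane, then its quadric contains the three sides of the triangle, and hence the plane. Otherwise each point of the plane off these sides lies in two host spaces, and (A2) applies.

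Next let $x,w\in X(\xi)$ be noncollinear, and suppose that a common neighbour $y$ lies outside $\xi$. By (P1) in $Y_x$, some line of $X(\xi)$ through $x$ spans a singular plane with $y$. This line contains a point $z\neq x$ collinear with $w$. By the first paragraph, $\<y,z,w\>$ is singular. So the points $yx$ and $yw$ of $Y_y$ have the common neighbour $yz$, and they lie in a host space. That host space contains $x$ and $w$, so it equals $\xi$ by (A2). This contradicts $y\notin\xi$, and $X(\xi)$ is convex.

Finally, two points with two common neighbours lie in a host space by (A1).
\end{proof}

We use the following theorem, with Bourbaki labelling.

\begin{theorem}[Kasikova and Shult \cite{KS02}]\label{KS}
Consider a parapolar space whose symps have rank at least $3$ and whose singular subspaces have finite dimension. Assume the following.
\begin{itemize}
\item[$(1)$] No point outside a symp is collinear with exactly one point of that symp.
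\item[$(2)$] If a line $L$ meets a singular plane in a point $p$, then exactly one or all of the lines of that plane through $p$ lie in a symp with $L$.
\item[$(3)$] For each line $L$ and each $p\in L$ there is a line $M$ through $p$ such that $p$ is the only point equal or collinear to all points of $L\cup M$.
\end{itemize}
Then the space is a long root geometry $\sE_{6,2}$, $\sE_{7,1}$ or $\sE_{8,8}$, a metasymplectic space, or the line Grassmannian of a nondegenerate polar space of rank at least $4$.
\end{theorem}

\begin{prop}\label{ident}
The geometry $\Delta$ is isomorphic to the long root geometry of a group of type $d$ as in Subsection~\ref{models}, over some field $\K'$.
\end{prop}

\begin{proof}
Conditions (1) and (2) are (P1) and (P2) in the residues. For (3), take $M$ far from $L$ in $Y_p$. Singular subspaces have finite dimension by (A3). So Theorem~\ref{KS} applies, and the exceptional long root geometries are in our list.

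A residue of a polar line Grassmannian is the product of a line and a polar space $P$, and it has grids among its symps. By Corollary~\ref{lag} it must be $\mathcal{S}_{1,1,1}$. So $P$ is a grid and $\Delta$ has type $\sD_{4,2}$.

Now let $\Delta$ come from a thick building of type $\sF_4$. By \cite[Theorem 10.2]{Tits} it is $\sF_{4,1}(\K',\A)$ or $\sF_{4,4}(\K',\A)$, for a quadratic alternative division algebra $\A$ over $\K'$. The former is the long root geometry. The symps of the latter are symplectic, Hermitian, non-embeddable or of mixed type. By \cite[8.6]{Tits} they are isomorphic to quadrics only if the characteristic is $2$ and $\A$ is a field with $\A^2\subseteq\K'$. In that case $\sF_{4,4}(\K',\A)\cong\sF_{4,1}(\A^2,\K')$, which is again a long root geometry.

Isomorphic nondegenerate quadrics of Witt index at least $3$ have the same dimension \cite[8.6]{Tits}. Hence the type of the group is finite and equal to $d$.
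\end{proof}

\section{The varieties $X_G$ and $\wt X_G$ satisfy the axioms}\label{converse}

We use the following standard facts. The space $\xi_\mu$ has dimension $d+6$, and it is the natural module of a Levi factor of orthogonal type. The long root spaces in $\xi_\mu$ lie on one orbit of that factor, which is a nondegenerate quadric. Its Witt index is $3,4,5,7$ for $\Phi=\sD_4,\sE_6,\sE_7,\sE_8$, and $3$ for $\Phi=\sF_4$. In the mixed case its equation on $\K^6\oplus\A$ is $x_1x_2+x_3x_4+x_5x_6+s^2=0$. The tangent hyperplane at $\g_\alpha$ is the sum of the root spaces in $\xi_\mu$ other than $\g_{\mu-\alpha}$.

The points and host spaces of $X_G$ correspond to vertices of the building of $G$. The lines of the quadrics are the lines of the long root geometry, which is connected and locally connected. Any two vertices lie in an apartment. So any two points or host spaces can be moved simultaneously by $G^+$ to \emph{standard} ones, of the form $\g_\alpha$ or $\xi_\mu$.

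The points $\g_\alpha$ and $\g_\beta$ lie on a line of the geometry if $(\alpha,\beta)=1$. They are noncollinear points of $\xi_{\alpha+\beta}$ if $(\alpha,\beta)=0$. They have the unique common neighbour $\g_{\alpha+\beta}$ if $(\alpha,\beta)=-1$. They are \emph{opposite}, at distance $3$, if $\beta=-\alpha$. Each $e\in\hX$ determines a long root element $u_e\in G^+$, which acts by
\begin{equation}\label{exp}
u_e\,z=z+[e,z]-B(e,z)\,e.
\end{equation}
From standard pairs we read off the following.
\begin{itemize}
\item[$(*)$] Two vectors $e,f\in\hX$ span opposite points if and only if $B(e,f)\neq0$. If $B(e,f)=0$, then $[e,f]$ is zero or spans a point joined to both $\<e\>$ and $\<f\>$ by lines of the geometry.
\end{itemize}

\begin{prop}\label{std}
The set $X_G$ is an abstract adjoint variety of type $d$.
\end{prop}

\begin{proof}
Standard pairs show that $X_G\cap\xi_\mu$ is exactly the quadric described above. They also show that the lines of the geometry through $\g_\alpha$ lie in the space
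$$T_\alpha=\bigoplus_{(\gamma,\alpha)\geq1}\g_\gamma,$$
which is invariant under the stabilizer of $\g_\alpha$. These lines span $T_\alpha$, because a short root space $\g_\gamma\subseteq T_\alpha$ lies in the tangent hyperplane of $\xi_{2\gamma}$ at $\g_\alpha$.

We check that $X_G$ contains no other lines. Suppose that $z=e_\alpha+e_\beta\in\hX$, with nonzero $e_\alpha\in\g_\alpha$, $e_\beta\in\g_\beta$ and $(\alpha,\beta)\leq0$. The quadric in $\xi_{\alpha+\beta}$ excludes $(\alpha,\beta)=0$. Otherwise choose a long root $\delta$ with $(\delta,\alpha)=-1$ and $(\delta,\beta)\in\{0,1\}$. Then $B(\g_\delta,z)=0$ and $[\g_\delta,z]=\g_{\alpha+\delta}$. By $(*)$ we get $z\in T_{\alpha+\delta}$, contradicting $(\beta,\alpha+\delta)\leq0$.

So $T_\alpha$ is the tangent space at $\g_\alpha$. Counting roots gives $\dim T_\alpha=6d+9$, which is (A3).

If $(\alpha,\beta)\geq0$, then $\g_\alpha$ and $\g_\beta$ lie in a common host space. If $(\alpha,\beta)<0$ and $\g_\gamma\subseteq T_\alpha\cap T_\beta$, then $(\gamma,\alpha+\beta)\geq2$, which forces $\gamma=\alpha+\beta$. This is (A1).

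If $\g_\gamma,\g_{\gamma'}\subseteq\xi_\mu$, then $\gamma+\gamma'$ has length at least $2$, with equality only if $\gamma+\gamma'=\mu$. So the intersection of two distinct standard host spaces contains no short root space and no two orthogonal long ones. It is therefore singular, which is (A2).

Finally, let $p=\g_\alpha$ and $L=\g_\alpha+\g_\beta$ with $(\alpha,\beta)=1$. The line $\g_\alpha+\g_{\alpha-\beta}$ lies in no host space with $L$, since $(\beta,\alpha-\beta)=-1$. So $X_G$ is nondegenerate.
\end{proof}

In a nondegenerate quadric of Witt index at least $3$, the complement of a hyperplane section is connected. We use this standard fact here and in Section~\ref{univ}.

\begin{prop}
The set $\wt X_G$ is an abstract adjoint variety of type $d$.
\end{prop}

\begin{proof}
The map $\pi$ is bijective from $\wt X_G$ to $X_G$, so the singular lines of $\wt X_G$ are the lifts of those of $X_G$. By the definition of $\tg$, the map $\pi$ sends each tangent space $\wt T_x$ isomorphically onto $T_x$. A quadric is generated, as a geometry, by a tangent hyperplane section and one further point. So its lift spans a space of dimension at most $d+6$, and $\pi$ is injective on that space. All axioms now lift from $X_G$.
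\end{proof}

This proves part (b) of the Main Result.

\section{Projective representations}\label{lin}

We prove part (a). By Propositions~\ref{ident} and~\ref{std}, there is an isomorphism of geometries $\psi:X_G\to X$, where $G$ is defined over some field $\K'$. The next lemma is a variant of the gluing argument in \cite{KS01}.

\begin{lemma}\label{glue}
After identifying $\K'$ with $\K$ suitably, there is a map $\varepsilon:\hX\to V$ that induces $\psi$ and is linear on every singular line.
\end{lemma}

\begin{proof}
On each singular plane, $\psi$ is induced by a semilinear map. So the same holds on each line. There the semilinear map is unique up to a scalar, and in particular its field isomorphism is unique. By connectedness and local connectedness, this isomorphism is the same for all lines. We use it to identify $\K'$ with $\K$.

A chamber $c$ of the building determines a point $p_c$ and a line $L_c\ni p_c$. Let $I(c)$ be the set of linear maps $L_c\to\psi(L_c)$ that induce $\psi$. Restriction identifies $I(c)$ with the set of linear bijections $p_c\to\psi(p_c)$. Adjacent chambers $c,c'$ share their point or their line, and this gives a bijection $I(c)\to I(c')$.

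In a rank $2$ residue of the building, either all chambers have the same point, or all have the same line, or the residue is a singular plane. In each case the composite of these bijections along a closed gallery of the residue is the identity. Buildings are simply $2$-connected \cite[Chapter 4]{Ronan}, so the same holds for all closed galleries. Hence we can choose an element of every $I(c)$ compatibly. The chambers with a given point form a connected set, so these choices define $\varepsilon$.
\end{proof}

\begin{lemma}\label{loclin}
For each $p\in X_G$, the map $\varepsilon$ agrees with a linear map on the points equal or collinear to $p$.
\end{lemma}

\begin{proof}
We may take $p=\g_\theta$. Put $\g_1=\bigoplus_{(\gamma,\theta)=1}\g_\gamma$ and $Y=X_G\cap\PG(\g_1)$. Then $Y$ is a copy of the residue at $p$, so it is a Lagrangian variety by Corollary~\ref{lag}. Each singular line through $p$ meets $Y$. So it suffices to show that $\varepsilon$ is linear on $Y$.

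A split Lagrangian variety is generated, as a geometry, by a basis of its ambient space \cite{BB,RS}. For $|\K|>2$, a dual polar Veronese variety is the universal embedding of its geometry \cite{DBVM}. In both cases, a map that is linear on the lines of $Y$ is linear on $Y$.

There remain the two dual polar spaces over $\K=\F_2$, with automorphism groups $\mathsf{Sp}_6(2)$ and $\mathsf{P\Gamma U}_6(2)$. These groups act linearly on the respective varieties. So, by Corollary~\ref{lag}, $\psi$ is induced by a linear map on the residue at every point $q$ of $X_G$. In other words, $\varepsilon$ is linear modulo $\psi(q)$ on the neighbours of $q$. Applying this to two points of a line $L$, we see that $\varepsilon$ is linear on the set of points equal or collinear to all points of $L$.

Choose far points $y,z\in Y$, so that $\g_1=t_y\oplus t_z$. Taking $L=py$ and $L=pz$, we find a linear map on $\g_1$ that agrees with $\varepsilon$ on $y$, on $z$ and on their neighbours in $Y$. The points where the two maps agree form a subspace $S$ of the geometry $Y$.

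In $Y$, and in each of its quadrics, the points at maximal distance from $y$ form a connected set. Indeed, they correspond to the symmetric or Hermitian matrices of size $3$, respectively $2$, with collinearity given by differences of rank $1$. By (P1), each quadric through $y$ contains a neighbour of $z$, and this point is not collinear with $y$. So $S$ contains each such quadric, and hence all points near $y$. As $z\in S$, property (P2) and connectedness now give $S=Y$.
\end{proof}

By Lemma~\ref{loclin}, the assignment $\wt x\mapsto\varepsilon(x)$ defines a linear map $\rho:\tg\to V$. It is onto because $X$ spans $V$. It induces $\psi$, which maps symps to symps, so it induces a bijection of the host spaces. Thus $X$ is a faithful projection of $\wt X_G$, and (a) is proved.

\section{The universal variety}\label{univ}

In this section $G$ is not mixed. The group $G^+$ acts on $\tg$ by $g\wt x=\wt{gx}$. By Tits' simplicity theorem \cite{Tits64}, it is generated by the elements $u_e$. It is transitive on \emph{normalized pairs}, that is, on pairs $e,f\in\hX$ with $B(e,f)=1$. For such a pair, $[e,f]$ is conjugate to the coroot of $\theta$. This coroot is nonzero in $\g$ because $G$ is simply connected. Hence $[e,f]\notin T_e$, where $T_e$ is the tangent space at $\<e\>$, and $[e,\g]\subseteq T_e\oplus\K[e,f]$.

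\begin{lemma}\label{gen}
Let $\overline\K$ be an algebraic closure of $\K$. The elements $u_{te}$, with $e\in\hX$ and $t\in\overline\K$, generate $G(\overline\K)$. Moreover, $\pi$ is surjective.
\end{lemma}

\begin{proof}
The group they generate contains $G^+$. It also contains the images of the long coroots over $\overline\K$, and hence $S(\overline\K)$, where $S$ is the maximal $\K$-split torus. Each $U_\gamma$ is a vector group on which $S$ acts by scalars. So the conjugates of $U_\gamma(\K)$ under $S(\overline\K)$ generate $U_\gamma(\overline\K)$, and these groups generate $G(\overline\K)$.

By (\ref{exp}), the span of $\hX$ is stable under each $\mathrm{ad}\,e$. So its $\overline\K$-span is stable under $G(\overline\K)$. A long root vector generates $\g\otimes\overline\K$ as a $G(\overline\K)$-module, since $G$ is simply connected.
\end{proof}

For a normalized pair define $h(e,f)\in\tg$ by
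$$u_e\wt f=\wt f+h(e,f)-\wt e.$$
Then $\pi h(e,f)=[e,f]$. Put $E(e)=\wt T_e+(u_e-1)\tg$, and let $H_e$ be the span of the vectors $\wt x$ with $B(e,x)=0$.

\begin{lemma}\label{central}
For a normalized pair $(e,f)$ we have $\tg=H_e\oplus\K\wt f$ and $E(e)=\wt T_e\oplus\K h(e,f)$. The map $\pi$ is injective on $E(e)$, and $G^+$ fixes $\ker\pi$ pointwise.
\end{lemma}

\begin{proof}
Take $e\in\g_\theta$ and $f\in\g_{-\theta}$. The groups $U_\gamma$ with $(\gamma,\theta)=1$ generate a group that is transitive on the points opposite $\<e\>$. Each element of such a $U_\gamma$ maps $\<f\>$ to a point lying in a quadric with $\<f\>$. In that quadric, the points opposite $\<e\>$ form the complement of a hyperplane section, which is connected. Hence the set of all points opposite $\<e\>$ is connected. Every line has a point not opposite $\<e\>$, so $\tg=H_e+\K\wt f$. The sum is direct because $B(e,f)=1$.

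By $(*)$ we have $(u_e-1)H_e\subseteq\wt T_e$. So $E(e)=\wt T_e+\K h(e,f)$. Since $[e,f]\notin T_e$, this sum is direct and $\pi$ is injective on it. Finally, $(u_e-1)\ker\pi\subseteq E(e)\cap\ker\pi=0$.
\end{proof}

For $t\in\K^\times$ put $\omega(t)=h(te,t^{-1}f)-h(e,f)\in\ker\pi$. By Lemma~\ref{central} and transitivity, $\omega(t)$ does not depend on the normalized pair. Hence $\omega(st)=\omega(s)+\omega(t)$. Put $\partial t=t\,\omega(t)$ and $\partial0=0$. With $h=h(e,f)$ we obtain
\begin{equation}\label{orbit}
u_{te}\wt f=\wt f+th+\partial t-t^2\,\wt e.
\end{equation}
Also $u_{se}h=h-2s\wt e$, because $(u_{se}-1)h$ and $-2s\wt e$ lie in $E(se)$ and have the same image in $\g$. Applying $u_{se}$ to (\ref{orbit}) now gives $\partial(s+t)=\partial s+\partial t$. Thus $\partial:\K\to\ker\pi$ is a derivation. It induces a linear map
$$\kappa:\Omega_\K\to\ker\pi,\qquad\mathrm{d}t\mapsto\partial t.$$

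\begin{prop}
The map $\kappa$ is surjective.
\end{prop}

\begin{proof}
Put $M=\tg/\kappa(\Omega_\K)$, and keep our notation for images in $M$. We must show that $\pi:M\to\g$ is injective. In $M$ we have $E(te)=E(e)$ for $t\in\K^\times$. For $w\in M$, let $A_ew$ be the unique element of $E(e)$ that $\pi$ maps to $[e,\pi w]$. Then $A_e$ is linear and vanishes on $\ker\pi$. Moreover $A_{te}=tA_e$, and
\begin{equation}\label{lift}
u_{te}w=w+tA_ew-t^2B(e,\pi w)\,\wt e\qquad(t\in\K).
\end{equation}

We claim that $A_e\wt f=-A_f\wt e$ for all $e,f\in\hX$. If $B(e,f)=0$, this follows from $(*)$. Otherwise we may assume $B(e,f)=1$. Then $u_ef=-u_fe$ by (\ref{exp}), whence $h(e,f)=-h(f,e)$, as claimed.

It follows that $\sum c_iA_{e_i}=0$ whenever $\sum c_ie_i=0$ in $\g$. So there is a bilinear map $\{\,,\}:\g\times\g\to M$ with $\{e,\pi w\}=A_ew$. It is alternating and $G^+$-equivariant, and it lifts the Lie bracket. If $\alpha,\beta$ are long roots with $\alpha+\beta=\theta$, then $\{\g_\alpha,\g_\beta\}$ is the lift of $\g_\theta$. Hence the induced map $\Lambda^2\g\to M$ is onto.

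Next we show that
\begin{equation}\label{closed}
\{\pi E(e),\pi E(e)\}\subseteq E(e).
\end{equation}
The space $\pi E(e)$ is spanned by $[e,f]$, for one normalized pair $(e,f)$, and by the vectors $x\in\hX$ on points equal or collinear to $\<e\>$. Let $x$ be such a vector and let $z\in\pi E(e)$. The grading of $\g$ defined by $(e,f)$ shows that $[x,z]\in\K x+\K e\subseteq T_x$. So $\{x,z\}$ is the lift of $[x,z]$ to $\wt T_x$, and it lies in $\K\wt x+\K\wt e\subseteq E(e)$. As $\{\,,\}$ is alternating, (\ref{closed}) follows.

Now use (\ref{lift}) to define operators $u_{te}$ on $M\otimes\overline\K$ for all $t\in\overline\K$. For $z,z'\in\g$, the expression
$$\{u_{te}z,u_{te}z'\}-u_{te}\{z,z'\}$$
is a polynomial in $t$ without constant term, and its coefficients lie in $\ker\pi$. The coefficients of $t^2,t^3,t^4$ are combinations of $\wt e$, of values of $A_e$, and of $\{[e,z],[e,z']\}$. By (\ref{closed}) they lie in $E(e)$, so they vanish. The polynomial vanishes at $t=1$ by equivariance. Hence it is zero.

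By Lemma~\ref{gen}, the kernel of $\Lambda^2\g\otimes\overline\K\to M\otimes\overline\K$ is therefore stable under $G(\overline\K)$. So $M\otimes\overline\K$ is a rational $G$-module, and $G$ acts trivially on the kernel of $\pi$. Its nonzero weights are thus roots. It is generated by the lift of $\g_\theta$, which has the highest root as its weight. So it is a quotient of the corresponding Weyl module \cite[II.2.13]{Jan}, which has dimension $\dim\g$. Since $\pi$ is onto, it is bijective on $M$.
\end{proof}

\begin{prop}\label{inj}
The map $\kappa$ is injective.
\end{prop}

\begin{proof}
Let $D$ be a derivation of $\K$, extended to the separable closure $\K_s$. It suffices to find a $\K$-linear map $\varphi:\tg\to\K_s$ with $\varphi(\partial t)=Dt$ for all $t\in\K$. We extend scalars in $\g$ and in the tangent spaces to $\K_s$. Fix a normalized pair $e\in\g_\theta$, $f\in\g_{-\theta}$, defined over $\K$, and a Chevalley basis over $\K_s$ containing it. Let $\nabla$ be the map that applies $D$ to the coordinates in this basis.

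For each $g\in G(\K_s)$ there is $z_g\in\g\otimes\K_s$ with
\begin{equation}\label{nabla}
\nabla(gy)=g\nabla y+[z_g,gy]\qquad\mbox{for all }y.
\end{equation}
Indeed, for an absolute root element $x_\alpha(t)$ we take $z_g=(Dt)e_\alpha$, and for a product we take $z_{gg'}=z_g+gz_{g'}$. Let $p=g\,\g_\theta$ with $g\in G^+$. The space $T_e$ is spanned by basis vectors, so it is stable under $\nabla$. Hence (\ref{nabla}) gives
\begin{equation}\label{modT}
\nabla x-[z_g,x]\in T_p\qquad\mbox{for all }x\in T_p.
\end{equation}

For $x\in\hX$ put $T'_x=T_x+[\g,x]$. Then $T_x$ is a hyperplane of $T'_x$. There is a linear form $\lambda_x$ on $T'_x$ with kernel $T_x$ such that $\lambda_x([z,x])=B(z,x)$ for all $z$; it suffices to check this for $x=e$. By (\ref{modT}) with $p=\<x\>$ we have $\nabla x\in T'_x$. So we may put $\varphi(x)=\lambda_x(\nabla x)$.

If $\<x\>$ is equal or collinear to $p=g\,\g_\theta$, then standard pairs show that $T_p\cap T'_x\subseteq T_x$. By (\ref{modT}) we get $\varphi(x)=B(z_g,x)$ for all such $x$. This is linear in $x$, so $\varphi$ induces a linear map on $\tg$.

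Since $\nabla e=\nabla f=0$, we have $\varphi(\wt e)=\varphi(\wt f)=0$. By (\ref{nabla}) we have $\varphi(u_{te}\wt f)=(Dt)B(e,u_{te}f)=Dt$. So (\ref{orbit}) gives $t\varphi(h)+\varphi(\partial t)=Dt$. The value $t=1$ shows that $\varphi(h)=0$, and hence $\varphi(\partial t)=Dt$.
\end{proof}

This proves (c) and completes the proof of the Main Result.

To prove Corollary~\ref{corunique}, let $\rho:\tg\to V$ be the faithful projection. The points at distance at most $2$ from $\rho\<\wt e\>$ span $\rho(H_e)$. By Lemma~\ref{central}, $H_e$ is the hyperplane $\{w:B(e,\pi w)=0\}$. So the two hypotheses say that $\ker\rho$ equals $\bigcap_eH_e$, which is the preimage under $\pi$ of the radical of $B$. For $\sE_8$, the form $B$ is nondegenerate in every characteristic. \qed

\section{Further remarks}

\textbf{The bound in (A3) is extremal.} The proof of Proposition~\ref{key} uses (A3) only at the point $p$. So the other assumptions imply that \emph{every} tangent space has projective dimension at least $6d+8$. The fourth row is the case of equality in this bound, just as the Severi varieties are the case of equality in Zak's bound \cite{Zak}.

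\textbf{Projections cannot be avoided.} Projecting $X_G$ from a point gives an abstract adjoint variety whenever that point lies in no space $\xi_1+\xi_2$, in no space $T_x+T_y$, and in no span of three points of $X_G$. For split $\sE_8$, these spaces sweep out cones of dimension at most $2(78+14)$, $2(57+57)$ and $3\cdot58$, respectively. All three numbers are less than $248$, so such points exist over every infinite field.

\textbf{The role of derivations.} For split $G$, the proof of Proposition~\ref{inj} works with the universal derivation $\mathrm{d}:\K\to\Omega_\K$ in place of $D$. It yields the explicit model
$$\wt X_G=\{\<(x,\lambda_x(\mathrm{d}x))\>:x\in\hX\}\subseteq\PG(\g\oplus\Omega_\K),$$
which is the adjoint variety together with its contact form. For example, over $\mathbb{Q}(t)$ the universal variety of type $\sE_8$ spans $\PG(248,\K)$, and over $\mathbb{C}$ it spans a space of infinite dimension.

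\textbf{What is not proved here.} Our nondegeneracy assumption is imposed on every incident point and line, whereas (L1) asks for only one pair of points with disjoint tangent spaces. We do not know whether one pair of intersecting lines outside a common host space would suffice. For mixed groups, parts (a) and (b) hold, but we have not computed $\dim\tg$. Finally, the first row of the square, for which \cite{SVM14} also asks for axioms, is not treated here.

\end{document}
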